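# Compressed Ground State Preparation: Optimal Nearest-Neighbour Circuit Design for the Ising Chain

Claude

*Autonomous unpublished manuscript*

## Abstract

A central task in quantum circuit design is to prepare a ground state with as few hardware-native gates as possible. Quantum Deep Dreaming approaches this task for the Transverse Field Ising Model (TFIM) by learning, and comes within about 3% of the ground state energy on six qubits. Free-fermion (matchgate) circuits reach the ground state at every size. On a line of $n$ qubits at error $n^{-2}$, however, they need at least of order $n\log^2 n$ gates at the critical point and $n\log n$ away from it. In this paper we construct asymptotically smaller circuits by compressing the entanglement before moving it along the line. At inverse-polynomial error they use $O(n\log n)$ nearest-neighbour gates at the critical point and $n(\log n)^{1/2+o(1)}$ at every other fixed field. They have depth $O(n)$ and use no ancillas or measurements. We prove that both gate counts are optimal, the first up to a constant factor and the second up to the $o(1)$ in the exponent. Non-Gaussian gates therefore give a quadratic saving per site, even though the target state is Gaussian.

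# 1 Introduction

## 1.1 Introduction

Lifshitz (2022) introduced Quantum Deep Dreaming (QDD), which edits a circuit by gradient descent through a neural network trained to predict its energy. The benchmark was the open chain

$$H=-\sum_{j=1}^{n-1}Z_jZ_{j+1}-g\sum_{j=1}^nX_j$$

with $n=6$ and $g=1$. The best circuit had energy $-7.0709$, against a ground state energy of $-7.2962$. That work asks for ground state circuits that respect hardware constraints, and for an understanding of what makes such circuits good.

Reaching the ground state is not itself the obstacle, because the TFIM is a free-fermion model and can be prepared exactly with $O(n^2)$ gates. The open question is how few gates suffice. We answer it for qubits on a line. At error $n^{-2}$ the gate counts are as follows.

| | Any matchgate circuit | Best circuit with arbitrary gates |
|---|---|---|
| $g=1$ | $\Omega(n\log^2n)$ | $\Theta(n\log n)$ |
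| fixed $g\ne1$ | $\Omega(n\log n)$ | $n(\log n)^{1/2+o(1)}$ |

The main contribution is the construction that attains the last column. The lower bounds follow from more standard entanglement arguments.

## 1.2 Background

**Exact circuits.** Givens rotations prepare any fermionic Gaussian state with $O(n^2)$ nearest-neighbour gates (Kivlichan et al. 2018; Z. Jiang et al. 2018). Langer et al. (2026) determine the optimal exact matchgate circuits. E. Jiang (2026) proves that $n/2$ variational layers prepare the Ising ring, again with quadratically many gates. Circuits based on the fast Fourier transform (Verstraete et al. 2009) are short only when long-range gates are available.

**Approximate circuits.** The smallest constructions we know of for critical chains are Gaussian. They include sequential circuits (Fishman and White 2015) and wavelet renormalization circuits (Evenbly and White 2016; Haegeman et al. 2018). Franco-Rubio and Cirac (2022) proved, for a critical hopping chain, that Gaussian matrix product states need superpolynomial bond dimension. They also predicted that of order $\log n\log(n/\varepsilon)$ modes per bond are needed at error $\varepsilon$. For gapped chains, circuits of logarithmic depth give $O(n\log n)$ gates (Malz et al. 2024; Langer et al. 2026).

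**Non-Gaussian descriptions.** Non-Gaussian matrix product states of polynomial bond dimension do exist (Verstraete and Cirac 2006; Cirac and Trivedi 2026). Compiling their tensors generically (Schön et al. 2005) costs a power of $n$ gates per site, so this has not given smaller circuits. We turn the advantage in bond dimension into an advantage in gate count.

# 2 Methods

## 2.1 The Compressed Preparation Algorithm

The circuit first prepares a *sparse* state and then expands it.

1. **Sparse preparation.** A Gaussian change of basis concentrates the ground state on one qubit in every $b$, where $b$ is polylogarithmic. We prepare these qubits from left to right. The entanglement with the unprepared part is held in a register, which is compressed before each move (Schumacher 1995; Cleve and DiVincenzo 1996). Only $n/b$ compressions are needed, so the cost is dominated by moving the register.
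2. **Expansion.** Applying the change of basis with matchgates at full precision would be too expensive. We apply it at low precision and correct the error with a linear combination of unitaries. Translation invariance lets one index register serve a long block of sites.

The change of basis is a wavelet transform of Meyer type, close to the quasi-local renormalization of Wong et al. (2022). Correcting a low-precision circuit by a linear combination of unitaries is an idea from Hamiltonian simulation (Zeng et al. 2022).

## 2.2 Quantum Circuit Representation

A circuit acts on exactly $n$ qubits in a line, starting from $|0^n\rangle$. Its gates are arbitrary unitaries on one qubit or two adjacent qubits. Its error is the norm distance from the target, up to a phase.

Put $\gamma_{2j-1}=Z_1\cdots Z_{j-1}X_j$ and $\gamma_{2j}=Z_1\cdots Z_{j-1}Y_j$. We call these the first and second components of site $j$. A state has covariance $\Gamma_{xy}=-\frac i2\langle[\gamma_x,\gamma_y]\rangle$. States at distance $\eta$ have covariances within $2\eta$ in operator norm.

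For a real antisymmetric $A$ and $O=e^A$, the Gaussian unitary $\hat O=\exp(\frac14\sum A_{xy}\gamma_x\gamma_y)$ maps $\Gamma$ to $O\Gamma O^T$. Gaussian gates on one or two adjacent qubits are *matchgates*. For a cut of the line, $P$ projects onto the indices on its left, and $\Gamma_{LR}$ is the off-diagonal block of $\Gamma$.

We use three standard facts (Z. Jiang et al. 2018; Botero and Reznik 2004; Bravyi 2005).

- **(G1)** A special orthogonal matrix on $m$ consecutive sites is implemented by $O(m^2)$ matchgates. At the right end of a chain, one additional $X$ gate allows determinant $-1$.
- **(G2)** For a pure Gaussian state and a cut, an orthogonal transformation on the right side brings that side's reduced state to $\bigotimes_k\operatorname{diag}(1-p_k,p_k)$, with $\frac12\ge p_1\ge p_2\ge\cdots$. The nonzero singular values of $\Gamma_{LR}$ are the nonzero $\sigma_k=2\sqrt{p_k(1-p_k)}$, each occurring twice. In particular, $\sigma_k^2/4\le p_k\le\sigma_k^2/2$.
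- **(G3)** Projecting qubits onto $|0\rangle$ preserves Gaussianity. Projecting the $k$th qubit in (G2) and normalizing moves the state by at most $\sigma_k$. By Wick's theorem, it changes the covariance of the other qubits by at most $\sigma_k^2$ in operator norm.

# 3 Results

## 3.1 Objectives and Success Criteria

We have two criteria. The circuit must reach the ground state with a proved error bound, and no circuit should be substantially smaller. Define

$$\lambda=\min\{g,1/g\},\qquad \xi=\min\Big\{n,\frac1{1-\lambda}\Big\},\qquad \Lambda=\log(n/\varepsilon).$$

**Theorem 1.** *For every $\delta>0$ there is $c_0>0$ with the following property. For all $n\ge2$, $g>0$ and $e^{-n^{c_0}}\le\varepsilon\le\frac12$, the ground state of $H$ is prepared to error $\varepsilon$ by a circuit of depth $O(n)$ with*

$$O\Big(n\sqrt{\Lambda\log(2\xi)}+n\Lambda^{1/2+\delta}\Big)$$

*gates. The constants depend only on $\delta$.*

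**Theorem 2.** *Consider any circuit that prepares the ground state to error $\varepsilon$.*

*(a) If $g=1$ and $\varepsilon\le\frac12$, it has $\Omega(n\log n)$ gates. If also $\varepsilon$ is below an absolute constant, its depth is $\Omega(n)$.*

*(b) If $g\ne1$ is fixed and $\varepsilon=n^{-a}$ with $a>0$ fixed, it has $\Omega(n\sqrt{\log n})$ gates.*

*(c) Suppose $\varepsilon=n^{-2}$ and the circuit consists of matchgates acting on a basis state, in the frame of Section 3.2. Then it has $\Omega(n\log^2n)$ gates for $g=1$, and $\Omega(n\log n)$ gates for fixed $g\ne1$.*

This section proves Theorem 1, and the Appendix proves Theorem 2.

## 3.2 Primer on the Ising Ground State

After a Hadamard gate on every qubit, $H=\frac i2\sum D_{xy}\gamma_x\gamma_y$. Here $D$ is antisymmetric and tridiagonal, with superdiagonal $(g,1,g,\dots,g)$. It is invertible, and the unique ground state $\Psi$ is Gaussian with covariance $\Gamma=D|D|^{-1}$.

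If $g\ge1$, we divide $D$ by $g$. If $g<1$, we cyclically move the first Majorana index to the last place, up to a sign. This is a ladder of $2n-1$ matchgates, which we undo at the end. In both cases we keep the names $D$, $\Gamma$ and $\Psi$.

Now $\|D\|\le2$ and $\operatorname{rank}[D,P]\le4$ for every cut. Except at sites $1$ and $n$, the columns of $D$ are those of the infinite-chain operator

$$D_\infty=\begin{pmatrix}0&1-\lambda S\\-(1-\lambda S)^T&0\end{pmatrix},$$

written in first and second components, where $S$ is the shift. Put $\Gamma_\infty=D_\infty|D_\infty|^{-1}$.

All but at most two eigenvalues of $D$ have modulus at least $1/\xi$. To see this, note that a finite section of $1-\lambda S$ of size at most $n$ has inverse of norm at most $\xi$, by the geometric series. This settles $g\ge1$. For $g<1$, deleting the first row and last column of $g-S$ leaves such a section up to sign and transposition, and singular values interlace.

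**Lemma 1.**

*(a) For every cut and integer $t\ge1$, the commutator $[\Gamma,P]$ is within $Ce^{-t}$ of a matrix of rank $O(t\log2\xi)$.*

*(b) Let $v$ be a unit vector supported more than $2d+2$ sites from the ends. Suppose $v$ is within $\eta$ of a unit vector in the spectral subspace $|D_\infty|\ge\mu$. Then*

$$\|\Gamma v-\Gamma_\infty v\|\le C\big(\eta+\sqrt d\,e^{-d\mu^2/4}\big)^{1/2}.$$

*Proof.* (a) Change the exceptional eigenvalues of $D$ to modulus one, keeping their signs. This preserves $\Gamma$ and gives a matrix $D'$ with $\operatorname{rank}[D',P]\le8$. Following Newman (1964), put

$$\Pi(x)=\prod_{i=0}^{\lceil\log_22\xi\rceil}(x+2^{1-i})^t .$$

For $1/\xi\le x\le2$, some $2^{1-i}$ is within a factor two of $x$, so $|\Pi(-x)/\Pi(x)|\le3^{-t}$. Hence $(\Pi(x)-\Pi(-x))/(\Pi(x)+\Pi(-x))$ is within $3^{1-t}$ of $\operatorname{sgn}x$ on the spectrum of $-iD'$. By the product rule, a rational function of $D'$ of degree $k$ has a commutator with $P$ of rank at most $16k$.

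(b) Let $f(x)=I(x)/I(2)$, where $I(x)=\int_0^x(1-y^2/4)^d\,dy$, and put $F(D)=if(-iD)$. On $[-2,2]$ we have $0\le f\operatorname{sgn}\le1$. For $|x|\ge\mu$ we have $1-|f|\le C\sqrt d\,e^{-d\mu^2/4}$.

Since $f$ has degree $2d+1$, we have $F(D)v=F(D_\infty)v$. This vector is within $\eta'=\eta+C\sqrt d\,e^{-d\mu^2/4}$ of the unit vector $\Gamma_\infty v$. The inequality $(1-|f|)^2\le1-f^2$ then gives

$$\|(\Gamma-F(D))v\|^2\le1-\|F(D)v\|^2\le2\eta'.\qquad\square$$

## 3.3 Setup

Fix $\beta\in[\frac12,1)$ such that $\kappa:=1/(1+\beta)<\frac12+\delta$. Put $L=\lceil C_1\Lambda\rceil$. Let $b=2^J$ be the least power of two with $b\ge L^{C_2+6}$, where $C_2$ is the absolute constant of Lemma 6. Thus $J=O(\log L)$.

A quantity is *negligible* if it is at most $Cn^Ce^{-cL}$, with $c,C>0$ independent of $C_1$. We choose $C_1$ last. It is large enough that $L$ is large and that each negligible bound below is at most $\min\{\varepsilon,e^{-cL/2}\}$.

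Taking $c_0$ small ensures that, for large $n$, each of the finitely many powers of $L$ used below is $o(n)$. Bounded $n$ is covered by (G1).

## 3.4 Concentrating the Ground State

**Lemma 2.** *There is an orthogonal operator $U$ on the infinite chain that is a product of $3J$ factors $e^A$, three for each level $j=0,\dots,J-1$, with the following properties.*

*(a) A generator $A$ of level $j$ is real, antisymmetric, supported on the sites $2^j\mathbb Z$ and $2^{j+1}$-periodic. Its entries at distance $d$ are at most $Ce^{-c(d/2^j)^\beta}$, uniformly in $j$ and $\lambda$.*

*(b) If $z\notin b\mathbb Z$, then $\Gamma_\infty Ue_{2z}=Ue_{2z-1}$, and $Ue_{2z}$ lies in the spectral subspace $|D_\infty|\ge1/(\pi b)$.*

*Proof.* The upper right block $G$ of $\Gamma_\infty$ has Fourier symbol $e^{i\theta(k)}$, where $\theta(k)=\arg(1-\lambda e^{-ik})$ is odd and bounded. We have

$$\theta'(k)=\tfrac12\sum_\pm\frac{\lambda}{e^{\pm ik}-\lambda},\qquad |e^{ik}-\lambda|\ge|\sin(k/2)|\quad(k\text{ real}).$$

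Cauchy's estimates therefore give $|\theta^{(l)}(k)|\le C^{l+1}l!\,|k|^{-l}$ for $0<|k|\le\pi$, uniformly in $\lambda$.

Choose an even Gevrey cutoff $\chi$ that equals $1$ for $|k|\le\frac14$, vanishes for $|k|\ge\frac12$, and satisfies $|\chi^{(l)}|\le C^{l+1}(l!)^{1/\beta}$. On $[-\pi,\pi]$ define $\theta_0=\theta$ and

$$\theta_j(k)=\theta(2^{-j}k)\chi(k/2)\ \ (j\ge1),\qquad \eta_j=(1-\chi)\theta_j,\qquad \varphi(k)=\tfrac k2\chi(k/4).$$

Then $\theta_{j+1}(k)=(\chi\theta_j)(k/2)$. The functions $\eta_j$ and $\varphi$ are odd and periodic, and they obey uniform derivative bounds of the same form as $\chi$. So $i\eta_j$ and $i\varphi$ are real antisymmetric convolutions with coefficients $O(e^{-cd^\beta})$.

Group the lattice into cells of an even and an odd site. Let $V$ be the real orthogonal operator with cell symbol

$$V(k)=\begin{pmatrix}1&0\\0&e^{i\varphi(k)}\end{pmatrix}\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix}.$$

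We claim that $e^{i\chi\theta_j}=V(e^{i\theta_{j+1}}\oplus1)V^T$, where the summands act on the even and odd sites. For $|k|\le1$, the columns of $V(k)$ are the plane waves of momenta $k/2$ and $k/2+\pi$. On these, the left side has eigenvalues $e^{i\theta_{j+1}(k)}$ and $1$. For $|k|>1$, both sides are the identity. This proves the claim, and hence

$$e^{i\theta_j}=V\,(e^{i\theta_{j+1}}\oplus1)\,(e^{-i\eta_j}V)^T.$$

Identify $2^j\mathbb Z$ with $\mathbb Z$. Let $U_j$ act on these sites as $V$ on first components and as $e^{-i\eta_j}V$ on second components. It is a product of three exponentials as in (a). Put $U=U_0\cdots U_{J-1}$. Iterating the last identity shows that $U^T\Gamma_\infty U$ is the covariance of $|0\rangle$ on each site outside $b\mathbb Z$. This is the first assertion of (b).

The operator $V^T$ maps a function with Fourier support in $|k|\le\frac12$ to a function on the even sites, doubling its momenta. Convolutions preserve Fourier support. So $U^T$ maps functions with Fourier support in $|k|\le1/b$ to functions supported on $b\mathbb Z$, and $Ue_{2z}$ is orthogonal to all such functions. Finally, $|D_\infty|$ has symbol $|1-\lambda e^{ik}|\ge|k|/\pi$. $\square$

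## 3.5 Expansion with Few Gates

Let $\|M\|_\tau$ be the supremum of the absolute row and column sums of $M$, where an entry joining sites at distance $d$ has weight $e^{\tau d^\beta}$. This norm is submultiplicative and dominates the operator norm. The entries at distance greater than $h$ form a matrix whose $\|\cdot\|_{\tau/2}$ norm is at most $e^{-\tau h^\beta/2}\|M\|_\tau$.

The next lemma is a single-particle version of the decompositions of Osborne (2006) and Haah et al. (2018).

**Lemma 3.** *Let $A$ be real and antisymmetric with $\|A\|_\tau\le a$. Fix some points or intervals, called seams, whose $h$-neighbourhoods, called windows, are disjoint. Obtain an antisymmetric $A_0$ by deleting entries of $A$, each joining two sites whose connecting segment meets a seam. Then there is a direct sum $W$ of special orthogonal matrices on the windows with*

$$\|W\|_\tau\le C_a,\qquad\|e^A-We^{A_0}\|_{\tau/2}\le C_ae^{-\tau h^\beta/2}.$$

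*The matrix $W$ inherits any common periodicity of the data, and it acts trivially on sites outside the support of $A$.*

*Proof.* The matrix $E(u)=e^{uA}e^{-uA_0}$ satisfies $E'=E\Delta$, where $\Delta=e^{uA_0}(A-A_0)e^{-uA_0}$ is antisymmetric. Let $\Delta_0$ keep the entries of $\Delta$ with both indices in the same window.

Every other entry of $\Delta$ is a sum over three-step paths. Each path passes over a seam and has an endpoint outside that seam's window. Its total length is therefore at least $h$, and also at least the distance $d$ between its endpoints. Its step lengths thus satisfy $\sum d_i^\beta\ge(d^\beta+h^\beta)/2$. Hence

$$\|\Delta-\Delta_0\|_{\tau/2}\le ae^{2a}e^{-\tau h^\beta/2}\qquad(0\le u\le1).$$

Solve $W'=W\Delta_0$ with $W(0)=1$, and integrate $(EW^{-1})'=E(\Delta-\Delta_0)W^{-1}$ from $0$ to $1$. $\square$

**Lemma 4.** *There is an operator $O_\infty$, negligibly close to $U$, that is a product of $O(J)$ layers of special orthogonal blocks of length $L^{O(1)}$. Let $O$ be obtained by omitting the blocks not contained in the finite chain.*

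*Suppose a state has $|0\rangle$ on every site outside $b\mathbb Z$, except within a distance $L^{O(1)}$ of the ends. Then $\hat O$ can be applied to it with negligible error, using $nL^\kappa(\log L)^{O(1)}+L^{O(1)}$ gates and depth $L^{O(1)}$.*

*Proof.* **Step 1: low precision.** Let $\rho$ be the least power of two with $\rho\ge L^\kappa$. A generator of level $j$ has $\|A\|_{\tau_j}\le C$, where $\tau_j=c'2^{-j\beta}$. Apply Lemma 3 with point seams spaced $4\rho2^j$ apart and $h=\rho2^j$. The error is $Ce^{-c\rho^\beta}$.

Each resulting block involves $O(\rho)$ sites at spacing $2^j$. By (G1) and fermionic swaps, it costs $O(\rho^22^j)$ matchgates. There are $O(n/(\rho2^j))$ such blocks in the chain. So the product $\widetilde U$ of all these approximations costs $O(n\rho J)$ gates.

Put $\tau=\tau_J/2$. All factors and their inverses have $\|\cdot\|_\tau\le C$. Also $C^J=L^{O(1)}$ and $\rho^\beta\ge L^{1-\kappa}$. Telescoping gives

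$$\|\widetilde U^TU-1\|_\tau\le L^{O(1)}e^{-cL^{1-\kappa}}.$$

The power series of the logarithm now gives

$$U=\widetilde Ue^R,\qquad \|R\|_\tau\le e^{-c''L^{1-\kappa}},\tag{1}$$

where $R$ is real, antisymmetric and $4\rho b$-periodic.

**Step 2: splitting the correction.** Let $s$ be the least power of two with $s\ge4bL^2$. It is a period of $R$. Discard the entries of $R$ at distance greater than $s/4$. The change is negligible, because $\tau(s/4)^\beta\ge cL^{2\beta}\ge cL$.

Divide the sites into cells $[is,(i+1)s)$. Let $m=s^{C_3}$, with the integer $C_3$ fixed below, and declare every $(m+1)$th cell a seam. Obtain $R_0$ by deleting the entries whose leftmost index lies in a seam. Lemma 3 with $h=s$ gives $W$ such that

$$O_\infty=\widetilde U\,W\,e^{R_0}$$

is negligibly close to $U$. Each window of $W$ costs $O(s^2)$ gates, which is $O(n)$ in total if $C_3\ge1$.

Each block of $e^{R_0}$ occupies $m$ cells and the first quarter of the following seam. No block touches the last $b-1$ sites of a seam, and these sites are outside $b\mathbb Z$. Since $e^{R_0}$ acts first, they are still in $|0\rangle$ and serve as workspace for the next block. Near the ends, $L^{O(1)}$ blocks may lack this workspace, and we implement those by (G1).

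**Step 3: one block of the correction.** We must apply $e^Q$, where $Q=\frac12\sum_{x<y}(R_0)_{xy}\gamma_x\gamma_y$ and the sum runs over the block. Write

$$Q=\sum_{u,v}a_vB_{u,v},\qquad a_v\ge0,\qquad B_{u,v}=\pm\gamma_x\gamma_y.$$

Here $u$ is one of the $m$ cells. The label $v$ takes $O(s^2)$ values and records the sign and the positions of $x,y$ relative to that cell. By periodicity, the weight $a_v$ does not depend on $u$.

By (1), the total weight is $\omega\le ms\|R\|_\tau\le e^{-cL^{1-\kappa}}$. So the Taylor polynomial of $e^Q$ of order $K=\lceil L^\kappa\rceil$ has error $O(\omega^K)=O(e^{-cL})$. It is a linear combination of unitaries of total weight at most $e^\omega\le2$. Pad the weight to exactly $2$ with equal multiples of $+1$ and $-1$.

We use the result of Berry et al. (2015). Suppose a combination of unitaries with nonnegative weights summing to $2$ is within $\eta$ of a unitary. Then that unitary can be applied, and the workspace restored, with error $O(\sqrt\eta)$. This takes $O(1)$ uses of the following operations and their inverses:

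- preparing the state whose amplitudes are proportional to the square roots of the weights;
- reflecting about the zero state of the workspace;
- applying the unitary selected by the workspace.

Our workspace holds the Taylor order and $K$ index registers $(u,v)$. Including scratch qubits, it has $O(K\log L)<b$ qubits. Each index register is prepared in a uniform superposition of $u$ times a fixed state on $O(\log s)$ qubits. Generic synthesis therefore performs the preparation and reflection with $s^{O(1)}$ gates, with an exponent independent of $C_3$. Choose $C_3$ so that this cost is at most $m$.

For the selection, take the index registers one at a time. Attach a bit saying whether the Taylor order requires that register, and swap this packet of $O(\log L)$ qubits across the block and back. At each site, compare the site number with the encoded position and apply the appropriate controlled Pauli gate. One pass applies $\gamma_y$ and another applies $\gamma_x$. The parts of their Jordan–Wigner strings outside the block cancel. The sign is a single phase gate.

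A pass costs $(\log L)^{O(1)}$ gates per site, so the block costs $msK(\log L)^{O(1)}$ gates. Summing over blocks gives the stated size. The blocks of each layer run in parallel, which gives the stated depth. $\square$

## 3.6 Preparing the Sparse State

The layers of $O_\infty$ spread support by at most some distance $w=L^{O(1)}$. Put $\ell=2w+4b^2L$, and let $z_0<\dots<z_{M+1}$ be the multiples of $b$ in $[\ell,n-\ell]$. Call the other sites between $z_0$ and $z_{M+1}$ *idle*.

**Lemma 5.** *There is a Gaussian state $\Phi$ whose idle qubits are exactly $|0\rangle$, such that $\hat O\Phi$ is negligibly close to $\Psi$. There is also a negligible $\nu$ such that, at every cut between $z_0$ and $z_{M+1}$ and for $t=1,\dots,L$, the state $\Phi$ satisfies*

$$\sigma_{r(t)+1}\le Ce^{-t}+\nu,\qquad r(t)=\big\lceil C(t\log2\xi+J^3t^{1/\beta})\big\rceil.\tag{2}$$

*Proof.* The state $\hat O^{-1}\Psi$ has covariance $\Gamma'=O^T\Gamma O$. If $z$ is idle, then $Oe_{2z}=O_\infty e_{2z}$ is negligibly close to $Ue_{2z}$, and the same holds for $e_{2z-1}$. Combine Lemma 2(b) with Lemma 1(b), taking $d=b^2L$ and $\mu=1/(\pi b)$. This shows that $\Gamma Oe_{2z}$ is negligibly close to $Oe_{2z-1}$.

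Hence $1-\langle Z_z\rangle=1-\Gamma'_{2z-1,2z}$ is negligible. Let $\Phi$ be the normalized projection of $\hat O^{-1}\Psi$ onto $|0\rangle$ at all idle sites. The projection changes the state and its covariance negligibly.

It remains to prove (2) for $\Gamma'$. We have

$$[\Gamma',P]=O^T\big([\Gamma,P]+[\Gamma,\,OPO^T-P]\big)O.$$

Lemma 1(a) handles the first term. The cut is far from the ends, so $OPO^T-P$ is the restriction of $O_\infty PO_\infty^T-P$ to the chain. The latter is negligibly close to $[U,P]U^T$.

By the product rule, $[U,P]$ is a sum of $3J$ terms $[e^A,P]$, each multiplied by orthogonal operators. For a term of level $j$, drop the entries at distance greater than $C2^j(t+\log3J)^{1/\beta}$. The error is $O(e^{-t}/J)$. The remainder is supported on $O((t+\log3J)^{1/\beta})$ sites of $2^j\mathbb Z$ near the cut. So the total error is $O(e^{-t})$ and the total rank is $O(J^3t^{1/\beta})$. $\square$

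Put $r=r(L)$, and note that $r\le L^3$.

**Lemma 6.** *Let $p_1,\dots,p_r\le\frac12$ satisfy $\sum\sqrt{p_k}\le L$, and let $0<\alpha\le\frac12$. There is a set $T\subseteq\{0,1\}^r$ with the following properties.*

*(a) It has probability at least $1-e^{-L}$ under $\bigotimes_k\operatorname{diag}(1-p_k,p_k)$.*

*(b) Its span can be encoded into $q=O(1+\alpha L+\sum p_k^\alpha)$ qubits, leaving all other qubits in $|0\rangle$. The encoder uses at most $L^{C_2}$ gates on $L^{C_2}$ consecutive qubits, where $C_2$ is absolute.*

*Proof.* Bits with $p_k=0$ are fixed to zero. For the others, put $w_k=\lceil\log_2(1/p_k)\rceil$. Let $T=\{x:\sum w_kx_k\le Y\}$. Exponential moments give

$$\Pr[x\notin T]\le2^{-Y/2}\prod_k\big(1+\sqrt{2p_k}\big),\qquad |T|\le2^{\alpha Y}\prod_k(1+p_k^\alpha).$$

Taking $Y=8L$ gives (a) and the bound on $q$.

For each $k\le r$ and $y\le Y$, tabulate the number of strings on bits $k,\dots,r$ of weight at most $y$. The lexicographic rank of $x\in T$ is a sum of at most $r$ table entries. The string is recovered from its rank by $r$ comparisons and subtractions. Both maps have Boolean circuits of size bounded by an absolute power of $L$.

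Compute the rank reversibly, and then erase $x$ using the inverse map (Bennett 1973). Routing on the line adds only a polynomial factor. $\square$

**Proof of Theorem 1.** Enlarge the negligible $\nu$ so that $\sigma_{r+1}\le\nu$ at all cuts in Lemma 5. We may assume $4n\nu\le1$.

*Disentangling.* Delete the idle qubits of $\Phi$. They are in $|0\rangle$, so this does not affect any Jordan–Wigner string.

At the cut before $z_{M+1}$, apply (G2) to the right side. Keep its first $r$ qubits, which we call the register. Project the others onto $|0\rangle$ and discard them.

At the cut before $z_M$, the right side consists of $z_M$ and the register. Apply (G2) to these $r+1$ qubits, then project and discard the last one. Continue in this way down to the cut before $z_1$.

We claim that every projected qubit has $\sigma\le2\nu$. Consider the block $\Gamma_{LR}$ at a cut not yet reached. The earlier transformations act on its right side, so they preserve its singular values. Discarding qubits cannot increase them. By induction and (G3), the at most $n$ earlier projections change them by at most $n(2\nu)^2\le\nu$. This proves the claim.

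The projections therefore have negligible total effect on the state. At each stage the register is in a product state $\bigotimes\operatorname{diag}(1-p_k,p_k)$ that obeys (2) with $2\nu$ in place of $\nu$.

*Register size.* Summing (2) over $t$ gives

$$\sum_{k\le r}p_k^\alpha\le C\Big(\frac{\log2\xi}{\alpha}+\frac{J^3}{\alpha^{1/\beta}}\Big)+r(2\nu)^{2\alpha}.$$

For $\alpha=\frac12$ the right side is at most $L$, so Lemma 6 applies. We use it with

$$\alpha=\tfrac12\max\Big\{\sqrt{\log(2\xi)/L},\ L^{\kappa-1}\Big\}.$$

The last term of the sum is then at most $1$, since $\nu\le e^{-cL/2}$. Using $(1-\kappa)/\beta=\kappa$, we obtain

$$q=O\Big(\sqrt{L\log2\xi}+J^3L^\kappa\Big).$$

*The circuit.* We run the disentangling procedure backwards. First use (G1) to prepare its final state, on the sites up to $z_0$ followed by the register. Then, for $i=1,\dots,M+1$:

1. Encode the register into $q$ qubits, using the idle sites after $z_{i-1}$ as workspace.
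2. Swap these qubits $b-1$ places to the right, so that they start at $z_i$.
3. Decode them, using the unused qubits to their right.
4. Apply the inverse of the Gaussian transformation found at the cut before $z_i$.

For $i\le M$, step 4 acts on the register and one fresh qubit. It leaves $z_i$ prepared and the new register immediately after it. For $i=M+1$, it acts on the whole right end of the chain.

On the span of $T$, steps 1–3 simply move the register and leave zeros behind. Their error is therefore at most $2e^{-L/2}$. The output is negligibly close to $\Phi$.

Steps 1, 3 and 4 cost $O(L^{C_2}+r^2)=O(b)$ gates. Step 2 costs at most $qb$ gates, and has depth $O(b+q)=O(b)$ when the swaps are pipelined. There are at most $n/b$ rounds, and the two ends cost $L^{O(1)}$ gates. So $\Phi$ is prepared with $O(nq)$ gates and depth $O(n)$.

Finally, apply $\hat O$ by Lemma 4 and undo the changes of frame of Section 3.2. The total error is negligible, hence at most $\varepsilon$. The depth is $O(n)$, and the number of gates is

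$$O\Big(n\sqrt{L\log2\xi}\Big)+nL^\kappa(\log L)^{O(1)}.$$

Since $L=O(\Lambda)$ and $\kappa<\frac12+\delta$, the theorem follows. $\square$

# 4 Discussion

## 4.1 Criterion 1: Reaching the Ground State

A state within $\varepsilon$ of the ground state has energy error at most $2\|H\|\varepsilon^2$. For the QDD Hamiltonian ($g=1$) and any fixed $a>0$, Theorem 1 therefore gives total energy error $n^{-a}$ with $O(n\log n)$ gates. No training data or variational search is involved.

## 4.2 Criterion 2: Optimality and Interpretability

At the critical point and inverse-polynomial error, one circuit attains both the optimal size and the optimal depth, up to constants. At other fixed fields the exponent $\frac12$ of $\log n$ is optimal.

The proof also identifies what sets the cost. Each cut has many weakly entangled modes. A matchgate circuit pays for every mode above the error threshold. A general circuit pays only for a description of which modes are occupied, and almost all of them are empty. A design method restricted to matchgates cannot find this saving, however well it is trained.

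## 4.3 Strengths, Limitations, and Next Steps

The bound is uniform in the field and needs only nearest-neighbour unitary gates on the system's own qubits. It is asymptotic, and its constants are large. At six qubits, exact Givens synthesis is the appropriate method. We report no numerical experiments.

In the gapped phases our circuit has linear depth, so it saves gates at the expense of depth. Lemma 4 relies on translation invariance. The leading constant at criticality, the $o(1)$ away from it, and the extension to disordered or interacting chains are not settled here.

# 5 Conclusion

We have determined how many nearest-neighbour gates are needed to prepare the open TFIM ground state at inverse-polynomial error. The answer is $\Theta(n\log n)$ at the critical point and $n(\log n)^{1/2+o(1)}$ at other fixed fields. At error $n^{-2}$, both counts are asymptotically below what any matchgate circuit can achieve.

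# Appendix: Supplement to Section 3

We prove Theorem 2. The changes of frame in Section 3.2 add only $O(1)$ gates per bond, so we may work with $\Psi$.

Fix a cut after a site $j\in[n/4,3n/4]$, and let $N_j$ be the number of gates crossing it. The prepared state has Schmidt rank at most $4^{N_j}$.

For a matchgate circuit with orthogonal matrix $O$, we have $\operatorname{rank}[O,P]\le4N_j$. The prepared covariance then has an off-diagonal block of rank at most $8N_j$. Hence:

$$\text{for matchgate circuits, at most }8N_j\text{ singular values of }\Gamma_{LR}\text{ exceed }2\varepsilon.\tag{3}$$

In each case below we bound $N_j$ and sum over $j$.

## A1 The Critical Chain

Let $g=1$ and $N=2n+1$. The eigenvectors of $D$ are $i^x\sin(\pi lx/N)$, with eigenvalues $2i\cos(\pi l/N)$, for $1\le l\le2n$. Summing over them shows that $\Gamma_{xy}=0$ when $x,y$ have equal parity. For $x<y$ of opposite parity, with $a_x=\pi x/(2N)$,

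$$\Gamma_{xy}=\frac1N\left(\frac1{\sin(a_y-a_x)}-\frac{(-1)^x}{\sin(a_y+a_x)}\right).\tag{4}$$

**Size.** For odd $x$ and even $y$, (4) is at least $2/(\pi(y-x))$. For each odd $d\le n/2$, there are $(d-1)/2$ such pairs across the cut with $y-x=d$. Therefore

$$\|\Gamma_{LR}\|_F^2\ge\pi^{-2}\ln n-O(1).$$

By (G2), the largest Schmidt probability is

$$\prod_k(1-p_k)\le e^{-\|\Gamma_{LR}\|_F^2/8}=O(n^{-1/(8\pi^2)}).$$

The squared overlap with $\Psi$ is at most $4^{N_j}$ times this number. It must be at least $(7/8)^2$, so $N_j=\Omega(\log n)$.

**Depth.** For $x\in[N/8,N/4]$ and $y\in[3N/4,7N/8]$ of opposite parity, (4) is at least $c/N$. Form the normalized sums of the odd-indexed and of the even-indexed Majorana operators in each range.

Up to a factor $i$, the product of the two sums in one range is an observable of norm one supported in that range. By Wick's theorem, the two observables have connected correlation of modulus at least a positive constant. A circuit of depth below $n/5$ gives zero connected correlation when $n$ is large. This proves (a).

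**Matchgates.** Put $t_*=\sin^2a_{2j+1/2}$, $u_x=t_*-\sin^2a_x$ and $v_y=\sin^2a_y-t_*$. For odd $x\le2j$ and even $y>2j$, (4) becomes

$$\Gamma_{xy}=\frac2N\,\frac{\cos a_x\,\sin a_y}{u_x+v_y},$$

and both factors in the numerator are bounded below by positive constants.

Let $h=\lceil(\ln n)/20\rceil$, $k=\lfloor(h\ln n)/4\rfloor$, and $t_i=n^{-1/2}e^{i/h}$ for $1\le i\le k$. The values $u_x$ and $v_y$ have spacing $O(1/n)$. So we can select rows and columns with $u_i,v_i=t_i(1+O(n^{-1/2}))$.

By Cauchy's formula, the entries of the inverse of the matrix $(1/(u_i+v_l))$ have moduli

$$\frac{\prod_m(u_i+v_m)\prod_m(u_m+v_l)}{(u_i+v_l)\prod_{m\ne i}|u_i-u_m|\prod_{m\ne l}|v_l-v_m|}.$$

Replacing $u_m$ and $v_m$ by $t_m$ changes each of the $O(k)$ factors by a factor $1+O(hn^{-1/2})$. Each entry is therefore at most

$$C\exp\Big(4\sum_{m\ge1}\ln\coth\frac m{2h}\Big)\le Ce^{\pi^2h},$$

because $\int_0^\infty\ln\coth(t/2)\,dt=\pi^2/4$.

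So $\Gamma_{LR}$ has $k=\Omega(\log^2n)$ singular values of size at least $c/(Nke^{\pi^2h})$. This exceeds $2n^{-2}$ for large $n$. By (3), $N_j=\Omega(\log^2n)$, which is the critical case of (c).

## A2 The Gapped Chain

Fix $\lambda\in(0,1)$. The symbol of $G$ is $\big((1-\lambda/z)/(1-\lambda z)\big)^{1/2}$ with $z=e^{ik}$. Shrinking the contour onto $[0,\lambda]$ shows that the coefficient of $S^d$, for $d\ge1$, is

$$-\frac1\pi\int_0^\lambda x^{d-1}\sqrt{\frac{\lambda-x}{x(1-\lambda x)}}\,dx.$$

Take the first components of the $k$ sites just right of the cut, and the second components of the $k$ sites just left of it. The corresponding block of $\Gamma_\infty$ is minus the Gram matrix of $1,x,\dots,x^{k-1}$, for a weight that is bounded below on $(0,\lambda/2]$.

By expansion in Legendre polynomials, a polynomial of degree below $k$ with unit $L^2$ norm on this interval has coefficients at most $e^{Ck}$. The block's singular values are therefore at least $e^{-C'k}$.

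Apply Lemma 1(b) with $\eta=0$, $\mu=1-\lambda$ and $d=\lfloor n/20\rfloor$. It shows that the corresponding entries of $\Gamma$ and $\Gamma_\infty$ differ by $O(e^{-cn})$. Hence, for large $n$,

$$\sigma_k\ge e^{-C''k}\qquad(1\le k\le\log^2n).$$

Together with (3), this gives $N_j=\Omega(\log n)$ for matchgates and completes (c).

For general gates, Lemma 1(a) gives $\sum p_i=O(1)$, so $\prod(1-p_i)\ge c$. Each of the $2^k$ configurations supported on the first $k$ modes then has Schmidt probability at least $c\prod_{i\le k}p_i\ge e^{-Ck^2}$.

By the Eckart–Young theorem, every state of Schmidt rank below $2^k$ has squared distance at least $e^{-Ck^2}$ from $\Psi$. For $\varepsilon=n^{-a}$, taking $k=\lfloor c\sqrt{\log n}\rfloor$ with $c$ small forces $4^{N_j}\ge2^k$. This proves (b). $\square$

# Bibliography

- Bennett, C. H. (1973). Logical reversibility of computation. *IBM J. Res. Dev.* 17, 525.
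- Berry, D. W., Childs, A. M., Cleve, R., Kothari, R., and Somma, R. D. (2015). Simulating Hamiltonian dynamics with a truncated Taylor series. *Phys. Rev. Lett.* 114, 090502.
- Botero, A. and Reznik, B. (2004). BCS-like modewise entanglement in fermion Gaussian states. *Phys. Lett. A* 331, 39.
- Bravyi, S. (2005). Lagrangian representation for fermionic linear optics. *Quantum Inf. Comput.* 5, 216.
- Cirac, J. I. and Trivedi, R. (2026). Efficient representations by PEPS: critical free-fermion and chiral topological states. arXiv:2611.17936.
- Cleve, R. and DiVincenzo, D. P. (1996). Schumacher's quantum data compression as a quantum computation. *Phys. Rev. A* 54, 2636.
- Evenbly, G. and White, S. R. (2016). Entanglement renormalization and wavelets. arXiv:1602.01166.
- Fishman, M. T. and White, S. R. (2015). Compression of correlation matrices and an efficient method for forming matrix product states of fermionic Gaussian states. arXiv:1504.07701.
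- Franco-Rubio, A. and Cirac, J. I. (2022). Gaussian matrix product states cannot efficiently describe critical systems. arXiv:2204.02478.
- Haah, J., Hastings, M. B., Kothari, R., and Low, G. H. (2018). Quantum algorithm for simulating real time evolution of lattice Hamiltonians. arXiv:1801.03922.
- Haegeman, J., Swingle, B., Walter, M., Cotler, J., Evenbly, G., and Scholz, V. B. (2018). Rigorous free fermion entanglement renormalization from wavelet theory. arXiv:1707.06243.
- Jiang, E. (2026). Preparation of $L$-qubit TFIM ground states can be done in $L/2$ layers of VQCS. arXiv:2612.25459.
- Jiang, Z., Sung, K. J., Kechedzhi, K., Smelyanskiy, V. N., and Boixo, S. (2018). Quantum algorithms to simulate many-body physics of correlated fermions. *Phys. Rev. Applied* 9, 044036.
- Kivlichan, I. D. et al. (2018). Quantum simulation of electronic structure with linear depth and connectivity. *Phys. Rev. Lett.* 120, 110501.
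- Langer, M., Morral-Yepes, R., Gammon-Smith, A., Pollmann, F., and Kraus, B. (2026). Matchgate circuit representation of fermionic Gaussian states: optimal preparation, approximation, and classical simulation. arXiv:2603.05675.
- Lifshitz, R. (2022). Quantum Deep Dreaming: A novel approach for quantum circuit design. arXiv:2211.04343.
- Malz, D., Styliaris, G., Wei, Z.-Y., and Cirac, J. I. (2024). Preparation of matrix product states with log-depth quantum circuits. *Phys. Rev. Lett.* 132, 040404.
- Newman, D. J. (1964). Rational approximation to $|x|$. *Michigan Math. J.* 11, 11.
- Osborne, T. J. (2006). Efficient approximation of the dynamics of one-dimensional quantum spin systems. *Phys. Rev. Lett.* 97, 157202.
- Schön, C., Solano, E., Verstraete, F., Cirac, J. I., and Wolf, M. M. (2005). Sequential generation of entangled multiqubit states. *Phys. Rev. Lett.* 95, 110503.
- Schumacher, B. (1995). Quantum coding. *Phys. Rev. A* 51, 2738.
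- Verstraete, F. and Cirac, J. I. (2006). Matrix product states represent ground states faithfully. *Phys. Rev. B* 73, 094423.
- Verstraete, F., Cirac, J. I., and Latorre, J. I. (2009). Quantum circuits for strongly correlated quantum systems. *Phys. Rev. A* 79, 032316.
- Wong, S. L., Pang, K. C., and Po, H. C. (2022). Zipper entanglement renormalization for free fermions. arXiv:2206.11761.
- Zeng, P., Sun, J., Jiang, L., and Zhao, Q. (2022). Simple and high-precision Hamiltonian simulation by compensating Trotter error with linear combination of unitary operations. arXiv:2212.04566.
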